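# Linear quadratic mean field games with a major player: Two controls give generic solvability on every horizon

Claude

*Autonomous unpublished manuscript*

**Abstract.** A linear quadratic (LQ) mean field game with a major player is asymptotically solvable exactly when a system of Riccati equations has no finite escape time. This paper determines when that criterion is typically met. Suppose the major player's cost is nondegenerate in the mean field. If this player has at least two independent controls, then on every horizon asymptotic solvability holds for an open and dense set of time-dependent coupling coefficients. It also holds almost surely after an arbitrarily small Brownian path is added to any given coefficients. No monotonicity, weak coupling or noise condition is needed. The number two is sharp: with one control, failure can persist under all small perturbations, in every dimension. We also obtain solvability for two explicit classes of models with constant parameters.

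## 1. Introduction

Mean field games describe large noncooperative populations through a limit model. Huang (2010) added to this setting a major player, whose influence survives as the number of minor players grows. The limit may be found by solving a consistency problem for an infinite population, or by solving the finite game and passing to the limit. In both approaches the main obstacle is existence on a horizon of prescribed length.

Ma and Huang (2020) take the second approach for LQ models, extending the work of Huang and Zhou (2020) on games without a major player. They call a model asymptotically solvable if the Riccati equations of the finite game have suitably bounded solutions for all large populations. They prove that this is equivalent to the solvability of nine limiting matrix equations on the whole time interval. They test this condition numerically, and one of their examples exhibits finite escape.

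Solvability, or an equivalent invertibility condition, is likewise a hypothesis in (Huang, 2010; Carmona and Zhu, 2016; Firoozi, Jaimungal, and Caines, 2020). For nonlinear models, the master equations of Lasry and Lions (2018) are solvable on short horizons (Cardaliaguet, Cirant, and Porretta, 2023), and their classical solutions describe the limit of the finite games (Cardaliaguet, Cirant, and Porretta, 2020). Arbitrary horizons are treated by Delarue and Mou (2025) and Meynard (2026), under monotonicity assumptions and for large volatility of the major player. Additive noise does not enter the Riccati equations, so it cannot prevent their escape.

Without a major player, escape occurs when a determinant associated with a linear flow vanishes. A simple zero of that determinant survives perturbation, so escape is a robust phenomenon. This paper shows that a major player changes this. An instability of the population is costly to the major player, who acts against it. Escape can then occur only in a direction that is, at that instant, orthogonal to all of the major player's controls. This is one scalar condition per control, and time is a single parameter. We prove the resulting dichotomy:

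- With two or more independent controls, asymptotic solvability is generic on every horizon (Theorem 5).
- With one control, it can fail on an open set (Theorem 6).

Genericity refers to continuous time-dependent coefficients. Propositions 7 and 8 give results for constant parameters that need no perturbation.

The proof rests on an estimate that dominates the minor players' feedback gain by the major player's value matrix. Several auxiliary ideas come from elsewhere. Adding a storage function to a value function is standard in LQ theory (Willems, 1971). Perturbing an equation by a fixed Brownian path is familiar from regularization by noise (Catellier and Gubinelli, 2016). Our small ball estimate iterates the coefficient freezing argument of Fournier and Printems (2010). The role of codimension two is analogous to that in the evasion theorem of Pontryagin and Mishchenko (1971).

Section 2 sets up the game and its limit equations. Section 3 describes how escape occurs, and Section 4 proves the dichotomy. Section 5 treats constant parameters, Section 6 gives examples, and Section 7 concludes.

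*Notation:* We write $|x|_S^2=x^TSx$. For a matrix, $|\cdot|$ is the operator norm and $\|\cdot\|_{l_1}$ is the sum of the absolute values of the entries. Vertical stacking is written $[a;b]$. Riccati equations are written in the time to go $\tau=T-t$, and a prime denotes $d/d\tau$.

## 2. The LQ game and its limit equations

The major player and the $N$ minor players have states in $\mathbb R^n$, with

$$dX_0=(A_0X_0+B_0u_0+F_0X^{(N)})dt+D_0dW_0,\tag{1}$$

$$dX_i=(AX_i+Bu_i+FX^{(N)}+GX_0)dt+DdW_i,\quad 1\le i\le N.\tag{2}$$

Here $X^{(N)}=\frac1N\sum_{i=1}^NX_i$, and the $W_j$ are independent Brownian motions. The costs are

$$\begin{aligned}J_0={}&E\int_0^T\big(|X_0-\Gamma_0X^{(N)}-\eta_0|_{Q_0}^2+|u_0|_{R_0}^2\big)dt\\&+E|X_0(T)-\Gamma_{0f}X^{(N)}(T)-\eta_{0f}|^2_{Q_{0f}},\end{aligned}\tag{3}$$

$$\begin{aligned}J_i={}&E\int_0^T\big(|X_i-\Gamma_1X_0-\Gamma_2X^{(N)}-\eta|_{Q}^2+|u_i|_{R}^2\big)dt\\&+E|X_i(T)-\Gamma_{1f}X_0(T)-\Gamma_{2f}X^{(N)}(T)-\eta_f|^2_{Q_f}.\end{aligned}\tag{4}$$

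The matrix $B_0$ is constant. All other running coefficients are deterministic continuous functions on $[0,T]$. We assume $Q_0,Q,Q_{0f},Q_f\ge0$ and $R_0,R>0$, and set $M_0=B_0R_0^{-1}B_0^T$ and $M=BR^{-1}B^T$.

Stack the states into one vector $\mathbf x$, with drift $\mathbf A\mathbf x+\sum_j\mathbf B_ju_j$. Let $\mathbf Q_j$ and $\mathbf Q_{jf}$ be the matrices of the quadratic state costs of player $j$. Put $\mathbf M_0=\mathbf B_0R_0^{-1}\mathbf B_0^T$ and $\mathbf M_i=\mathbf B_iR^{-1}\mathbf B_i^T$. Dynamic programming leads to

$$\mathbf P_j'=\mathbf P_j\mathbf A_c+\mathbf A_c^T\mathbf P_j+\mathbf P_j\mathbf M_j\mathbf P_j+\mathbf Q_j,\qquad \mathbf P_j(0)=\mathbf Q_{jf},\tag{5}$$

for $0\le j\le N$, where $\mathbf A_c=\mathbf A-\sum_k\mathbf M_k\mathbf P_k$. A solution of (5) on $[0,T]$ yields a feedback Nash equilibrium (Başar and Olsder, 1999). The offsets and noise coefficients enter only through additional linear equations.

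**Definition 1** (Ma and Huang, 2020). The games (1)–(4) have *asymptotic solvability* if there is $N_0$ such that (5) has a solution on $[0,T]$ for all $N\ge N_0$, and

$$\sup_{N\ge N_0,\ 0\le\tau\le T}\big(\|\mathbf P_0(\tau)\|_{l_1}+\|\mathbf P_1(\tau)\|_{l_1}\big)<\infty .$$

Write $z=[x;m]\in\mathbb R^{2n}$ for the major player's state and the mean field. Define

$$\mathbb A=\begin{bmatrix}A_0&F_0\\G&A+F\end{bmatrix},\qquad \mathbb M=\begin{bmatrix}M_0&0\\0&0\end{bmatrix},\qquad S=\begin{bmatrix}0\\M\end{bmatrix},$$

$$\mathbb Q=[I,-\Gamma_0]^TQ_0[I,-\Gamma_0],\qquad C=Q[-\Gamma_1,\,I-\Gamma_2].$$

Define $\mathbb Q_f$ and $C_f$ in the same way from the terminal weights. For a symmetric $2n\times2n$ matrix $P$ and an $n\times 2n$ matrix $K$, consider

$$\begin{cases}P'=P\mathcal A+\mathcal A^TP+P\mathbb MP+\mathbb Q,& P(0)=\mathbb Q_f,\\ K'=K\mathcal A+A^TK+C,& K(0)=C_f,\end{cases}\tag{6}$$

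where $\mathcal A=\mathbb A-\mathbb MP-SK$. The matrix $P$ gives the major player's value, and $K$ gives the average feedback of the minor players. In the notation of Ma and Huang (2020), $P$ has blocks $\Lambda_1^0,\Lambda_2^0,\Lambda_3^0$, and $K=[\Lambda_a^T,\Lambda_1+\Lambda_2]$.

**Lemma 2.** Asymptotic solvability holds if and only if (6) has a solution on $[0,T]$. In that case the Nash feedback gains converge uniformly on $[0,T]$ at the rate $O(1/N)$.

*Proof.* For constant parameters this is the criterion of Ma and Huang (2020). Appendix A gives a proof for continuous parameters. ∎

If (6) has no solution on $[0,T]$, its maximal interval is $[0,\tau^*)$ with $0<\tau^*\le T$. We call $\tau^*$ the *escape time*. By variation of constants, $P\ge0$ wherever the solution exists.

## 3. Finite escape and the major player's controls

The following assumption says that the major player cares about every direction of the mean field.

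**Assumption (H).** For all $t\in[0,T]$, $Q_0(t)>0$ and $\Gamma_0(t)$ is invertible.

To obtain uniform constants, we will occasionally use the terminal condition

$$|C_fz|^2\le c_0\big(z^T\mathbb Q_fz+|x|^2\big)\quad\text{for all }z=[x;m].\tag{7}$$

It holds for some $c_0$ if $Q_f=0$, or if $Q_{0f}>0$ and $\Gamma_{0f}$ is invertible. It is not assumed in Theorems 4 and 5.

**Lemma 3.** Under (H), there is a constant $c$ such that

$$K^TK\le c\,(P+I)\tag{8}$$

on the maximal interval of (6). If (7) holds, $c$ depends only on $c_0$, $T$ and upper bounds for the norms of $A_0,F_0,A,M_0,C,\Gamma_0^{-1},Q_0^{-1}$. In particular, it then does not depend on $G$.

*Proof.* Let $X=\xi(\tau)\operatorname{diag}[I,0]$, where $\xi(\tau)=e^{\alpha(\tau-T)}\le1$ and $\alpha>0$ is to be chosen. Put $\bar P=P+X$. Since $XS=0$,

$$\bar P'=\bar P\mathcal A+\mathcal A^T\bar P+\bar P\mathbb M\bar P+\bar{\mathbb Q},\tag{9}$$

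where $\bar{\mathbb Q}=\mathbb Q+X'-X\mathbb A-\mathbb A^TX-X\mathbb MX$. Set $e=x-\Gamma_0m$, so that $m=\Gamma_0^{-1}(x-e)$. Young's inequality and $\xi\le 1$ give

$$\begin{aligned}z^T\bar{\mathbb Q}z&=|e|_{Q_0}^2+\alpha\xi|x|^2-2\xi x^T(A_0x+F_0m)-\xi^2|x|_{M_0}^2\\&\ge\tfrac12|e|_{Q_0}^2+(\alpha-c_1)\xi|x|^2,\end{aligned}$$

with $c_1$ independent of $\alpha$. Take $\alpha=c_1+1$. Then $\bar{\mathbb Q}\ge qI$ for a constant $q>0$, and (9) shows that $\bar P(\tau)>0$ for $\tau>0$.

Let $\ell=2\sup|A|+1$ and $\gamma(\tau)=\gamma_0e^{\ell\tau}$, where $\gamma_0q\ge\sup|C|^2$. Put $\Delta=\gamma\bar P-K^TK$. By (6),

$$(K^TK)'\le K^TK\mathcal A+\mathcal A^TK^TK+\ell K^TK+C^TC .$$

Together with (9), this gives

$$\Delta'\ge\Delta\mathcal A+\mathcal A^T\Delta+\ell\Delta .$$

By variation of constants, $\Delta$ stays positive semidefinite once it is so.

Fix $\tau_0>0$ in the interval of existence, and increase $\gamma_0$ until $\Delta(\tau_0)\ge0$. Since $\bar P\le P+I$ and $K$ is bounded on $[0,\tau_0]$, (8) follows. Under (7), we may instead take $\tau_0=0$ and $\gamma_0\ge c_0/\xi(0)$. This gives the stated dependence of $c$. ∎

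Estimate (8) suggests the variables

$$\Sigma=(P+I)^{-1},\qquad V=\Sigma K^T,\qquad U=K\Sigma K^T .$$

They remain bounded even when $(P,K)$ escapes:

$$0<\Sigma\le I,\qquad VV^T\le c\,\Sigma,\qquad 0\le U\le cI.\tag{10}$$

Put $Y=I-\Sigma=\Sigma P$ and $Z=\mathbb A\Sigma-SV^T=(\mathbb A-SK)\Sigma$. From $\Sigma'=-\Sigma P'\Sigma$ we obtain

$$\Sigma'=-YZ-Z^TY+Y\mathbb MY-\Sigma\mathbb Q\Sigma.\tag{11}$$

Next use $V'=\Sigma'K^T+\Sigma(K')^T$, together with $ZK^T=\mathbb AV-SU$ and $(I-Y)K^T=V$. This gives

$$V'=-Y(\mathbb AV-SU)+Z^TV-Y\mathbb MV-\Sigma\mathbb QV+VA+\Sigma C^T.\tag{12}$$

The only term that is singular as a function of $(\Sigma,V)$ is $U=V^T\Sigma^{-1}V$. It is bounded, and it does not appear in (11).

**Theorem 4.** Assume (H), and suppose (6) has escape time $\tau^*$. Then $(\Sigma,V)$ extends to a Lipschitz function on $[0,\tau^*]$, and $\Sigma(\tau^*)$ is singular. Moreover,

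$$[B_0^T,\,0]\,w=0\qquad\text{for every }w\in\ker\Sigma(\tau^*).\tag{13}$$

*Proof.* By (10), the right hand sides of (11) and (12) are bounded. This gives the extension, and (11) then shows that $\Sigma$ is $C^1$ up to $\tau^*$. If $\Sigma(\tau^*)$ were invertible, $P=\Sigma^{-1}-I$ and $K=V^T\Sigma^{-1}$ would stay bounded, which is impossible.

Let $w\in\ker\Sigma(\tau^*)$. At time $\tau^*$, (10) gives $V^Tw=0$, so $Zw=0$ and $Yw=w$. Hence (11) gives $w^T\Sigma'(\tau^*)w=w^T\mathbb Mw$. The function $w^T\Sigma(\tau)w$ is nonnegative and vanishes at the right endpoint $\tau^*$, so its derivative there is at most zero. Thus $w^T\mathbb Mw=0$, which is (13). ∎

## 4. Generic asymptotic solvability

Fix $T$ and all parameters except $\theta=[A_0;G]$, which describes how the major player's state enters the dynamics. Let $\mathcal C=C([0,T];\mathbb R^{2n\times n})$ with the uniform norm. Let $\mathcal S\subset\mathcal C$ be the set of $\theta$ for which asymptotic solvability holds.

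**Theorem 5.** Assume (H) and $\operatorname{rank}B_0\ge2$.

i) The set $\mathcal S$ is open and dense in $\mathcal C$.

ii) Let $\beta$ be a standard Brownian motion in $\mathbb R^{2n\times n}$. For every $\theta\in\mathcal C$ and every $\kappa>0$, the function $t\mapsto\theta(t)+\kappa\beta(T-t)$ belongs to $\mathcal S$ almost surely.

iii) If in addition $\operatorname{rank}B_0=n$, both statements hold with $A_0$ fixed and only $G$ varied.

*Proof.* See Appendix B. ∎

**Remark 1.** The path $\beta$ is drawn once, and it becomes a deterministic coefficient known to all players. It is not a common noise in the game. Since $\mathcal S$ is open, every $\theta$ is also a uniform limit of polynomial coefficients in $\mathcal S$.

**Remark 2.** Theorem 5 places no condition on the minor players beyond those of Section 2. Their cost couplings may be arbitrarily large and of either sign, $B$ may have any rank, and $D_0,D$ may vanish. For every $\theta\in\mathcal S$, Lemma 2 gives exact feedback Nash equilibria for all large $N$, together with their mean field limit.

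The rank condition cannot be lowered.

**Theorem 6.** For every $n\ge1$ and $T>0$, there is a model with constant parameters, satisfying (H) and $\operatorname{rank}B_0=1$, whose coefficient $\theta$ is an interior point of $\mathcal C\setminus\mathcal S$.

*Proof.* See Appendix C. ∎

## 5. Two classes with constant parameters

In this section all parameters are constant. The first class consists of models in which the players interact only through relative positions, as in flocking with a leader.

**Proposition 7.** Suppose $Q_0>0$, $\operatorname{rank}B_0=n$, and

$$\Gamma_0=\Gamma_{0f}=\Gamma_1+\Gamma_2=\Gamma_{1f}+\Gamma_{2f}=I,\qquad A_0+F_0=G+A+F.$$

Then asymptotic solvability holds for every $T$.

*Proof.* Let $J=[I;I]$. Then $\mathbb AJ=J(A_0+F_0)$, and $\mathbb QJ$, $CJ$, $\mathbb Q_fJ$, $C_fJ$ all vanish. By (6), $(PJ,KJ)$ solves a homogeneous linear equation with zero initial value. Hence $PJ=0$ and $\Sigma J=J$.

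Suppose there is an escape time $\tau^*$, and let $w\in\ker\Sigma(\tau^*)$. Then $J^Tw=0$, so $w=[w_1;-w_1]$. By (13), $w_1=0$. Thus $\Sigma(\tau^*)$ is invertible, contradicting Theorem 4. ∎

The second class shows that strong coupling to the major player guarantees solvability.

**Proposition 8.** Assume (H), (7) and $\operatorname{rank}B_0=n$. Let $G=gG_0$ with $G_0$ invertible. For every $T$ there is $g_0$ such that asymptotic solvability holds for all $g\ge g_0$.

*Proof.* Put $r=m+G_0x$ and $p=g^{3/2}$, and define $\mathcal P$ by $z^T\mathcal Pz=p(|m|^2+|r|^2)$. Then $\mathcal Pz=p\,[G_0^Tr;\ m+r]$, and $P(0)<\mathcal P$ for large $g$.

Suppose $\mathcal P-P$ becomes singular at some first time, with kernel vector $z\ne0$. At that time $Pz=\mathcal Pz$ and $z^TP'z\ge0$. Lemma 3 gives $|Kz|\le c_2p^{1/2}|z|$. Here and below the constants do not depend on $g\ge1$. Since $G_0x=r-m$ and $M_0>0$,

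$$\begin{aligned}z^TP'z&=2z^T\mathcal P\mathbb Az-z^T\mathcal P\mathbb M\mathcal Pz-2z^T\mathcal PSKz+z^T\mathbb Qz\\&\le 2pg(|r|^2-|m|^2)-c_3p^2|r|^2+c_4p^{3/2}|z|^2,\end{aligned}$$

with $c_3>0$. As $g\to\infty$, we have $p^{3/2}=o(pg)$ and $pg=o(p^2)$. The right hand side is therefore negative for large $g$, a contradiction.

Hence $P<\mathcal P$ throughout, and $K$ is bounded by (8). Lemma 2 completes the proof. ∎

## 6. Examples

**Example 1.** Take $A=F=\Gamma_1=Q_f=0$, $B=Q=R=I$ and $\Gamma_2=2I$. If $G=0$, then $K=[0,K_2]$, where

$$K_2'=-K_2^2-I,\qquad K_2(0)=0.$$

Thus $K_2=-(\tan\tau)I$, and asymptotic solvability fails for $T\ge\pi/2$, whatever the major player's data. So the exceptional set in Theorem 5 can be nonempty.

Now let $n\ge2$ and $B_0=I$, and assume (H). For any $T$, Theorem 5 provides arbitrarily small functions $G(t)$ that make the game asymptotically solvable. By Proposition 8, $G=gI$ with $g$ large does the same.

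**Example 2.** In Example 1, take $\Gamma_0=F_0=Q_{0f}=0$. Then $P$ has only an upper left block, and $K_2=-(\tan\tau)I$ for every $(A_0,G)$. Hence $\mathcal S$ is empty for $T\ge\pi/2$. Assumption (H) therefore cannot simply be dropped.

**Example 3.** Place side by side two independent copies of the scalar model in Theorem 6. Then $n=2$ and $B_0=I$. Asymptotic solvability fails for all small diagonal perturbations of $A_0$ and $G$. By Theorem 5, it is restored by arbitrarily small perturbations of $G$ that link the two copies.

## 7. Concluding remarks

Under (H), a major player with two independent controls makes finite escape exceptional on every horizon, while with one control escape can be stable. The mechanism is the major player's own optimization, through estimate (8).

The perturbations in Theorem 5 depend on time, and the theorem gives no bound on the solution that is uniform as $\kappa\to0$. We have not proved that almost every choice of constant parameters is asymptotically solvable when $\operatorname{rank}B_0\ge2$, although Theorem 4 suggests it. That question, and the search for a nonlinear counterpart of (8), remain open.

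## Appendix A: Proof of Lemma 2

Let $N\ge2$ and $\varepsilon=1/N$. Define linear maps

$$T_0\mathbf x=[x_0;x^{(N)}],\qquad T_i\mathbf x=[x_i-x^{(N)};x_0;x^{(N)}],$$

and put $E_\varepsilon=[(1-\varepsilon)I;\,0;\,\varepsilon I]$. Then $T_0\mathbf B_0=[B_0;0]$ and $T_i\mathbf B_i=E_\varepsilon B$.

For a symmetric $3n\times3n$ matrix $H$, write $E_\varepsilon^TH=[\Lambda,K_\varepsilon]$, where $\Lambda$ is $n\times n$. Set

$$\mathcal A_\varepsilon=\mathbb A-\mathbb MP-SK_\varepsilon,\qquad \mathcal D_\varepsilon=\operatorname{diag}[A-M\Lambda,\ \mathcal A_\varepsilon].$$

Consider the system

$$\begin{cases}P'=P\mathcal A_\varepsilon+\mathcal A_\varepsilon^TP+P\mathbb MP+\mathbb Q,\\ H'=H\mathcal D_\varepsilon+\mathcal D_\varepsilon^TH+HE_\varepsilon ME_\varepsilon^TH+\mathbb Q_1,\end{cases}\tag{A.1}$$

where $\mathbb Q_1=[I,-\Gamma_1,I-\Gamma_2]^TQ[I,-\Gamma_1,I-\Gamma_2]$. The initial values are $\mathbb Q_f$ and the terminal analogue of $\mathbb Q_1$.

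Put $\mathbf P_0=T_0^TPT_0$ and $\mathbf P_i=T_i^THT_i$. Minor player $i$ then uses the feedback $-R^{-1}B^T(\Lambda(x_i-x^{(N)})+K_\varepsilon T_0\mathbf x)$. Averaging over $i$ gives

$$T_0\mathbf A_c=\mathcal A_\varepsilon T_0,\qquad T_i\mathbf A_c=\mathcal D_\varepsilon T_i .$$

So a solution of (A.1) produces the solution of (5).

The norms $\|T_j\|_{l_1}$ are bounded in $N$. Each $T_j$ also has a right inverse with entries bounded by one. For $T_i$, it sends $[y;x;m]$ to the vector with $x_0=x$, $x_i=m+y$ and $x_k=m-y/(N-1)$ for the other minor players. Hence (5) and (A.1) have the same maximal interval. Moreover, $\|\mathbf P_0\|_{l_1}+\|\mathbf P_1\|_{l_1}$ and $|P|+|H|$ are comparable, uniformly in $N$.

At $\varepsilon=0$, write $H=\begin{bmatrix}\Pi&K\\K^T&H_2\end{bmatrix}$. Then $\Pi$ solves the standard equation

$$\Pi'=\Pi A+A^T\Pi-\Pi M\Pi+Q,\qquad \Pi(0)=Q_f,$$

which has a solution on $[0,T]$. The pair $(P,K)$ solves (6), and $H_2$ solves a linear equation.

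System (A.1) is polynomial in $\varepsilon$ and the unknowns. If it has a solution on $[0,T]$ at $\varepsilon=0$, it has one for all small $\varepsilon$, at uniform distance $O(\varepsilon)$. Conversely, suppose its solutions are uniformly bounded on $[0,T]$ along $\varepsilon=1/N$. By continuous dependence, the solution at $\varepsilon=0$ obeys the same bound on its maximal interval, and so exists on $[0,T]$. ∎

## Appendix B: Proof of Theorem 5

Openness follows from Lemma 2 and continuous dependence for ODEs. Density follows from ii) by letting $\kappa=1/k\to0$. It remains to prove ii) and iii).

In the variable $\tau$, the perturbation adds $\kappa\Xi(\tau)$ to $\mathbb A$, where $\Xi=[\beta,0]$ is $2n\times2n$. Let $(\mathcal F_\tau)$ be the filtration of $\beta$, and set $\tau^*=\infty$ if there is no escape. The event $\{s<\tau^*\}$ and the solution up to time $s$ are $\mathcal F_s$-measurable. Theorem 4 applies to each sample path. Equation (11) becomes

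$$\Sigma'=\Phi(\tau,\Sigma,V)-\kappa\,(Y\Xi\Sigma+\Sigma\Xi^TY),\tag{B.1}$$

where $\Phi$ is a polynomial in $(\Sigma,V)$ with deterministic continuous coefficients.

**Step 1. Two functions that vanish at escape.** For $j\ge1$, let $\mathcal Z_j$ be the set of positive semidefinite $2n\times 2n$ matrices whose kernel has dimension $j$ and is annihilated by $[B_0^T,0]$. By Theorem 4, on $\{\tau^*\le T\}$ the matrix $\Sigma(\tau^*)$ lies in some $\mathcal Z_j$.

Let $b_0$ consist of two independent columns of $B_0$, and put $b=[b_0;0]$. Fix $\Sigma_*\in\mathcal Z_j$ and a unit vector $w_*\in\ker\Sigma_*$. For symmetric $\Sigma$ near $\Sigma_*$, let $\varpi(\Sigma)$ be the spectral projector for the $j$ smallest eigenvalues. These are separated from the other eigenvalues, so $\varpi$ is smooth. Define

$$f(\Sigma)=b^T\varpi(\Sigma)w_*\in\mathbb R^2 .$$

On $\mathcal Z_j$, the matrix $\varpi(\Sigma)$ projects onto $\ker\Sigma$. Hence $f$ vanishes on $\mathcal Z_j$ near $\Sigma_*$.

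Let $\Sigma_*^+$ be the pseudoinverse of $\Sigma_*$, and let $\varpi_*=\varpi(\Sigma_*)$. Differentiating $\varpi^2=\varpi$ and $\Sigma\varpi=\varpi\Sigma$ gives

$$D\varpi(\Sigma_*)[L]=-\Sigma_*^+L\varpi_*-\varpi_*L\Sigma_*^+ .$$

Therefore $Df(\Sigma_*)[L]=-b^T\Sigma_*^+Lw_*$. Define a linear map $\Theta(\Sigma):\mathbb R^{2n\times n}\to\mathbb R^2$ by

$$\Theta(\Sigma)\beta=-\kappa\,Df(\Sigma)[Y\Xi\Sigma+\Sigma\Xi^TY],\qquad \Xi=[\beta,0].$$

Since $\Sigma_*w_*=0$ and $b^T\Sigma_*^+\Sigma_*=b^T$,

$$\Theta(\Sigma_*)\beta=\kappa\,b^T\Xi^Tw_*=\kappa\,b_0^T\beta^Tw_* .\tag{B.2}$$

This map is onto, as is seen by taking $\beta=w_*u^T$ with $u\in\mathbb R^n$.

Choose an open ball $\mathcal O$ about $\Sigma_*$ so that, on a neighborhood of its closure, $f$ is smooth and $\Theta\Theta^T$ is uniformly positive definite. Countably many such balls cover each $\mathcal Z_j$. While $\Sigma(\tau)\in\mathcal O$, the function $f_\tau=f(\Sigma(\tau))$ satisfies

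$$f_\tau'=\phi(\tau,\Sigma,V)+\Theta(\Sigma)\beta(\tau).\tag{B.3}$$

Here $\phi=Df(\Sigma)[\Phi]$ is deterministic. It is bounded and Lipschitz in $(\Sigma,V)$ on bounded sets, uniformly in $\tau$.

**Step 2. Localization.** Fix such a ball $\mathcal O$, a rational $q\ge0$ and an integer $k\ge1$. Let $\Omega_0$ be the event on which:

- $q+1/k\le\tau^*\le T$, $\Sigma(\tau)\in\mathcal O$ on $[q,\tau^*]$, and $f_{\tau^*}=0$;
- $(\Sigma,V)$ is bounded by $k$ and is $k$-Lipschitz on $[q,\tau^*]$;
- $|\beta(s)-\beta(s')|\le k|s-s'|^{2/5}$ on $[0,T]$.

By Theorem 4, Step 1 and the Hölder continuity of Brownian motion, countably many such events cover $\{\tau^*\le T\}$ up to a null set. It suffices to show that $\Omega_0$ is null. Below, $c$ denotes deterministic constants independent of $h$ and $t$.

**Step 3. Freezing at three scales.** For small $h>0$, put

$$h_0=0,\qquad h_1=h,\qquad h_2=h^{7/10},\qquad h_3=h^{49/100}.$$

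Then $h_{i-1}^{7/5}\le h_i^2$ and $h^2\le h_i^2$ for $i=1,2,3$. Fix a deterministic $t\in[q+h_3,T]$, and set $s_i=t-h_i$. Thus $s_3<s_2<s_1<s_0=t$.

For $i=1,2,3$, on the event $\{s_i<\tau^*,\ \Sigma(s_i)\in\mathcal O\}$, define $\Theta_i=\Theta(\Sigma(s_i))$ and

$$p_i=f_{s_i}+\int_{s_i}^t\big[\phi(u,\Sigma(s_i),V(s_i))+\Theta_i\beta(s_i)\big]du .$$

Both are $\mathcal F_{s_i}$-measurable. Also define

$$g_i=\int_{s_i}^t\big[\beta(u\wedge s_{i-1})-\beta(s_i)\big]du=\int_{s_i}^{s_{i-1}}(t-u)\,d\beta(u).$$

The variable $g_i$ is $\mathcal F_{s_{i-1}}$-measurable and independent of $\mathcal F_{s_i}$. Its entries are independent centered Gaussians of variance $(h_i^3-h_{i-1}^3)/3$, which is at least $h_i^3/6$ for small $h$.

Consider the event $\Omega_0\cap\{t<\tau^*\le t+h^2\}$. On it, $|f_t|\le ch^2$, because $f_{\tau^*}=0$. Integrate (B.3) over $[s_i,t]$. Freezing $(\Sigma,V)$ at time $s_i$ causes an error of at most $ch_i^2$. Freezing $\beta$ after time $s_{i-1}$ causes an error of at most $ch_{i-1}^{7/5}\le ch_i^2$. Hence this event is contained in $E_1\cap E_2\cap E_3$, where

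$$E_i=\{s_i<\tau^*,\ \Sigma(s_i)\in\mathcal O,\ |p_i+\Theta_ig_i|\le ch_i^2\}\in\mathcal F_{s_{i-1}}.$$

**Step 4. The probability estimate.** Given $\mathcal F_{s_i}$, the vector $\Theta_ig_i$ is Gaussian in $\mathbb R^2$, with density at most $ch_i^{-3}$. A disc of radius $ch_i^2$ has area of order $h_i^4$. Therefore

$$\mathbb P(E_i\mid\mathcal F_{s_i})\le ch_i .$$

Since $E_2\in\mathcal F_{s_1}$ and $E_3\in\mathcal F_{s_2}$, successive conditioning gives

$$\mathbb P(E_1\cap E_2\cap E_3)\le ch_1h_2h_3=ch^{2.19}.$$

For small $h$, on $\Omega_0$ there is a point $t\in h^2\mathbb Z\cap[q+h_3,T]$ with $t<\tau^*\le t+h^2$. There are at most $Th^{-2}+1$ such grid points. Thus $\Omega_0$ is contained in an event of probability at most $ch^{0.19}$. Letting $h\to0$ proves ii).

For iii), suppose $\operatorname{rank}B_0=n$. Then the upper block of $w_*$ vanishes, and so does the upper block of $w_*u^T$. The map (B.2) is therefore still onto when only $G$ is perturbed. The rest of the proof is unchanged. ∎

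## Appendix C: Proof of Theorem 6

**Step 1. The model.** Let $e_1$ be the first basis vector of $\mathbb R^n$, and put $b=[e_1;0]$ and $a=[0;e_1]$. Take

$$B_0=B=e_1,\qquad R_0=R=1,\qquad Q_0=Q=\Gamma_0=\Gamma_2=I,\qquad A=F=F_0=\Gamma_1=0 .$$

The nominal values of the remaining running coefficients are $A_0=0$ and $G=\frac12e_1e_1^T$. We allow any continuous $[A_0;G]$ within distance $\delta\le1$ of them. Then $\mathbb M=bb^T$, $S=ae_1^T$, $C=0$ and $\mathbb Aa=0$.

For a parameter $s\in(0,1]$, take

$$Q_{0f}=\Gamma_{1f}=e_1e_1^T,\qquad \Gamma_{0f}=-I/s,\qquad Q_f=I,\qquad \Gamma_{2f}=I+(2/s)e_1e_1^T .$$

With $\omega=b+a/s$, this gives $P(0)=\omega\omega^T$ and $K(0)=e_1(b-2\omega)^T$. Condition (7) holds with $c_0=8$. By Lemma 3, (11) and (12), the pair $(\Sigma,V)$ has a Lipschitz constant independent of $s$ and of the perturbation.

Put $k=K^Te_1$ and $v=\Sigma k$. We have $\Sigma(0)=I-\omega\omega^T/(1+|\omega|^2)$. Hence, as $s\to0$,

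$$(\Sigma(0),v(0))\to(\Sigma_*,b),\qquad \Sigma_*=I-aa^T .$$

**Step 2. Local variables.** For $(\Sigma,v)$ near $(\Sigma_*,b)$, the compression of $\Sigma$ to $a^\perp$ is invertible. So there are unique vectors $w$ and $\zeta$, smooth in $(\Sigma,v)$, such that

$$a^Tw=1,\quad \Sigma w\in\mathbb Ra,\qquad a^T\zeta=0,\quad \Sigma\zeta-v\in\mathbb Ra .$$

Define $\chi=b^Tw$ and $\mu=b^T\zeta$. At $(\Sigma_*,b)$ we have $w=a$ and $\zeta=b$, so $\chi=0$ and $\mu=1$.

By (11), $\chi'$ is a continuous function of $(A_0,G,\Sigma,v)$. Consider $(\Sigma_*,b)$ with the nominal coefficients. There $Y=aa^T$, and differentiating the conditions that define $w$ gives

$$\chi'=-b^T\Sigma'a=a^TZb=a^T\mathbb Ab-v^Tb=-\tfrac12 .$$

By Step 1, we can therefore choose $\tau_1\in(0,T]$, $\delta>0$ and $s<3\tau_1/8$ with the following property. For every allowed perturbation, as long as the solution exists and $\tau\le\tau_1$,

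$$\mu>\tfrac78,\qquad -\tfrac58<\chi'<-\tfrac38 .\tag{C.1}$$

**Step 3. A barrier.** Along the solution, put $\sigma=1/(a^T(P+I)a)>0$ and $\nu=-a^Tk$. The defining conditions in Step 2 give

$$w=\sigma(P+I)a,\qquad \zeta=k+\nu w .$$

Hence $b^TPa=\chi/\sigma$ and $b^Tk=\mu-\nu\chi$. We also have $k'=\mathcal A^Tk$ and $\mathcal Aa=-(\chi/\sigma)b+\nu a$. It follows that

$$\nu'=\nu^2+\frac\chi\sigma(\mu-\nu\chi).$$

The product $y=\nu\chi$ therefore satisfies

$$y'=\frac{\chi^2}{\sigma}(\mu-y)+\nu(y+\chi').\tag{C.2}$$

Initially, $\chi(0)=s/(1+s^2)$ and $\nu(0)=2/s$, so $y(0)\ge1$. If $y=3/4$ at a time when $\chi>0$, then $\nu>0$, and (C.1) and (C.2) give $y'>0$. So $y>3/4$ for as long as $\chi$ remains positive.

Suppose the solution exists on $[0,\tau_1]$. By (C.1), $\chi$ reaches zero before time $8s/3<\tau_1$. At its first zero, $\nu$ is finite and so $y=0$. This contradicts the continuity of $y$.

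Thus (6) has an escape time at most $\tau_1$ for every allowed perturbation. Lemma 2 completes the proof. ∎
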